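\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\G}{\mathbf G}
\newcommand{\R}{\mathbf R}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\mc}[1]{\mathcal #1}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
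\numberwithin{equation}{subsection}

\title{Fourier-Mukai partners of K3 surfaces without lifting kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Lieblich and Olsson \cite{LO} on derived equivalences of K3 surfaces in positive characteristic. The new ingredient is an elementary lemma on distinguished triangles, which lets us extract a family of stable sheaves from an arbitrary Fourier-Mukai kernel.

Write $\D(Z)$ for the bounded derived category of coherent sheaves on $Z$. A smooth projective $k$-scheme $Y$ is an \emph{FM partner} of $X$ if there is a $k$-linear equivalence of triangulated categories $\D(Y)\simeq\D(X)$. For a K3 surface $X$, we denote by $\M_X(v)$ the moduli space of sheaves with Mukai vector $v$ that are stable for a chosen polarization.

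\begin{thm}\label{T:main}
Let $k$ be an algebraically closed field of characteristic $p>2$, and let $X$ be a K3 surface over $k$ with Picard number $\rho$.
\begin{enumerate}
\item Each FM partner of $X$ is a K3 surface of the form $\M_X(v)$, where $\langle v,w\rangle=1$ for some Mukai vector $w$.
\item Up to isomorphism, $X$ has finitely many FM partners.
\item If $\rho\geq 12$, and in particular if $X$ is Shioda-supersingular, then each FM partner of $X$ is isomorphic to $X$. The same holds whenever the group $\Pic(X)^\vee/\Pic(X)$ can be generated by $\rho-2$ elements.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{LO} the bound in (3) is stated as $\rho\geq 11$. That version is false, and $12$ is the best possible bound, by the following result.

\begin{prop}\label{P:eleven}
For every sufficiently large prime $p$, there are nonisomorphic K3 surfaces $X$ and $Y$ of Picard number $11$ over an algebraically closed field of characteristic $p$ with $\D(X)\simeq\D(Y)$.
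\end{prop}

The main difficulty in Theorem \ref{T:main} is statement (1). Over $\C$ it is due to Mukai \cite{M2} and Orlov \cite{Or}, and is deduced from the Torelli theorem. Lieblich and Olsson also reduce it to the Torelli theorem. They normalize the equivalence, embed the partner in a moduli space of complexes, use this embedding to deform the partner and the kernel to characteristic $0$, and algebraize the result. The extension to twisted K3 surfaces by Bragg and Yang \cite{BY} likewise lifts kernels.

Our proof of (1) takes place over $k$ and is valid in every characteristic. It uses no lifting, no moduli of complexes and no Torelli theorem. We regard the kernel as a family of objects $F_y\in\D(X)$ indexed by the points of $Y$, and retain just one of its properties: the maps
$$\Ext^1_Y(\ms O_y,\ms O_z)\to\Ext^1_X(F_y,F_z)$$
are bijective. If the family is cut in two, with no maps from the first piece to the second, then one of the pieces inherits this property. We may therefore pass to a cohomology sheaf, and then to a Harder-Narasimhan factor. For the resulting family, the property says that an open subset of $Y$ is an open subset of $\M_X(v)$.

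As in \cite{LO}, statements (2) and (3) follow from (1) by specialization from the complex case. Only the surface and some invertible sheaves have to be lifted. We use a lattice condition that passes to larger lattices, so the Picard group of the lift need not be determined.

\subsection{Outline of the paper}
Section \ref{S:moduli} reviews two-dimensional moduli spaces of sheaves. Section \ref{S:split} contains the key result, Lemma \ref{L:split}. Statement (1) of Theorem \ref{T:main} is proved in section \ref{S:partner}, and statements (2) and (3) in section \ref{S:finite}. The appendix proves Proposition \ref{P:eleven} and is not used elsewhere.

\subsection{Notation}
Throughout, $k$ is algebraically closed and $X$ is a K3 surface over $k$. The characteristic is arbitrary until section \ref{S:finite}. Points of varieties are closed points. (Semi)stable sheaves are torsion free and Gieseker (semi)stable. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$.

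Mukai vectors are elements of the even lattice $\Z\oplus\Pic(X)\oplus\Z$, with pairing $\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's$. For $A\in\D(X)$ set $v(A)=(\rk A,c_1(A),\chi(A)-\rk A)$. Riemann-Roch and Serre duality read
$$\chi(A,B)=-\langle v(A),v(B)\rangle,\qquad \Ext^i(A,B)\simeq\Ext^{2-i}(B,A)^\vee.$$
They imply that $\ext^1(A,A)$ is even for every $A\in\D(X)$, and that for a sheaf $A$ we have
\begin{equation}\label{E:ext}
\ext^1(A,A)=v(A)^2+2\hom(A,A).
\end{equation}

\subsection{Acknowledgments}
Lemma \ref{L:split} is a version for families of Mukai's inequality $\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(F,F)$ \cite[\S2]{M2}. Huybrechts, Macr\`i and Stellari used that inequality to show that an object with $\ext^1=2$ has at most one nonrigid stable factor \cite[Lemma 2.7 and Proposition 2.9]{HMS}. Over $\C$, Ouchi produces a nonrigid factor by means of Mumford's theorem on zero-cycles, and then passes to a moduli space with proportional Mukai vector \cite[\S1.2 and Proposition 4.2]{Ou}. What Lemma \ref{L:split} adds is that, in any characteristic, the nonrigid factor of a general $F_y$ exists and determines $y$, also to first order. Its use of the Kodaira-Spencer map follows the study of complete families by Dr\'ezet and Le Potier \cite{DLP}. The arguments of section \ref{S:moduli} are essentially known, and the strategy of section \ref{S:finite} is that of \cite[\S9]{LO}.

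\section{Two-dimensional moduli spaces of sheaves}\label{S:moduli}

\subsection{Standard facts}\label{SS:facts}
Fix a polarization and a Mukai vector $v$ of positive rank with $v^2=0$. Suppose that semistable sheaves with vector $v$ exist and that all of them are stable. Then $M=\M_X(v)$ is projective \cite[Theorem 0.2]{La}. It is smooth of pure dimension $2$, with tangent space $\Ext^1(G,G)$ at a sheaf $G$, and Serre duality identifies $T_M$ with $\Omega^1_M$ \cite{M1}. In particular, $K_M$ is numerically trivial.

The stack of stable sheaves is a $\G_m$-gerbe over $M$. If $\alpha\in H^2(M,\G_m)$ is its class, there is an $\alpha$-twisted universal sheaf $\ms G$ on $M\times X$. There is also a nonzero locally free $\alpha^{-1}$-twisted sheaf on $M$, for instance the dual of $\pr_{M*}\ms G(n)$ for $n\gg0$.

\begin{lem}\label{L:general}
Given $r>0$, there is a polarization $H$ with the following property. If $A$ is $H$-semistable with $\rk A\leq r$ and $v(A)^2\leq0$, then the Mukai vectors of the stable factors of $A$ lie in $\Q_{>0}\,v(A)$.
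\end{lem}
\begin{proof}
For the moment let $H$ be arbitrary. Let $A$ be such a sheaf, of rank $a$, with stable factors $A_i$ of rank $a_i$. Equality of reduced Hilbert polynomials gives
$$v(A_i)/a_i=v(A)/a+(0,\xi_i,0),$$
where $\xi_i\in\frac1{r!}\Pic(X)$, $\xi_i\cdot H=0$ and $\sum a_i\xi_i=0$. Since $v(A_i)^2\geq-2$ by \eqref{E:ext}, we get
$$\sum a_i\xi_i^2=\sum v(A_i)^2/a_i-v(A)^2/a\geq-2r.$$
By the Hodge index theorem, either $\xi_i=0$ or $-2r\leq\xi_i^2<0$. The hyperplanes $\xi^\perp$ with $\xi\in\frac1{r!}\Pic(X)$ and $-2r\leq\xi^2<0$ are locally finite in the ample cone \cite[Lemma 4.C.2]{HL}. Choose $H$ on none of them.
\end{proof}

We call such a polarization \emph{$r$-general}. The next proof is a form of Mukai's connectedness argument; see \cite[\S4]{M2} and \cite[\S6.1]{HL}.

\begin{prop}\label{P:moduli}
Fix an $r$-general polarization. Let $E$ be a semistable sheaf of rank $r$ with $\ext^1(E,E)=2$, and let $v=v(E)$. Then $v^2=0$, every semistable sheaf with vector $v$ is stable, and $\M_X(v)$ is connected. If the class $\alpha$ is trivial, then $\langle v,w\rangle=1$ for some Mukai vector $w$.
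\end{prop}
\begin{proof}
By \eqref{E:ext} we have $v^2\leq0$, with equality only if $E$ is simple. Suppose $v^2<0$. The vectors of the stable factors $E_i$ of $E$ lie in $\Q_{>0}\,v$, so they have square $-2$ and are all equal. Thus $\chi(E_i,E_j)=2$. Since $\hom(E_i,E_j)\leq1$ and $\ext^2(E_i,E_j)\leq1$, this forces $\Ext^1(E_i,E_j)=0$ for all $i,j$. Then $\Ext^1(E,E)=0$, a contradiction. So $v^2=0$ and $E$ is simple.

Among the vectors in $\Q_{>0}\,v$ that are represented by semistable sheaves, let $u$ have the least rank. Since the polarization is $r$-general, every semistable sheaf with vector $u$ is stable. Let $M$ be a connected component of $\M_X(u)$, with twisted universal sheaf $\ms G$. For a semistable sheaf $A$ with $v(A)\in\Q_{>0}\,v$, consider the twisted complex
$$C(A)=\R\pr_{M*}\R\ms H\!om(\pr_X^*A,\ms G)$$
on $M$. Its derived fiber at $m$ is $\R\!\Hom(A,\ms G_m)$. If $\ms G_m$ is not a stable factor of $A$, this fiber is zero, because $\Hom(A,\ms G_m)$, $\Hom(\ms G_m,A)$ and $\chi(A,\ms G_m)$ all vanish. So $C(A)$ has finite support, and locally it is a complex of free modules in degrees $0,1,2$ on a smooth surface. By the acyclicity lemma, $C(A)=T(A)[-2]$ for a twisted sheaf $T(A)$ of finite length.

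Choose a nonzero locally free $\alpha^{-1}$-twisted sheaf $V$ on $M$, and set $w=-v(\R\pr_{X*}(\ms G\otimes\pr_M^*V))$. Then
\begin{equation}\label{E:length}
\langle v(A),w\rangle=\chi(M,C(A)\otimes V)=\rk V\cdot\length T(A).
\end{equation}

We claim that $T(\ms G_m)$ has length $1$. It is supported at $m$, and it is cyclic because its fiber is $\Ext^2(\ms G_m,\ms G_m)=k$. If its length were larger, there would be a subscheme $Z\subset M$ of length $2$ supported at $m$ for which
$$T(\ms G_m)\otimes\ms O_Z=\Ext^2_X(\ms G_m,\ms G_Z)=\Hom_X(\ms G_Z,\ms G_m)^\vee$$
has dimension $2$. Here $\ms G_Z$ is the pushforward to $X$ of $\ms G|_{Z\times X}$. The extension $0\to\ms G_m\to\ms G_Z\to\ms G_m\to0$ would then split. But its class is a nonzero tangent vector of $M$, tangent to $Z$. This proves the claim.

It follows from \eqref{E:length} that $\langle u,w\rangle=\rk V\neq 0$, and hence that $T(A)\neq0$ for every $A$ as above. At a point $m$ of the support of $T(A)$, both
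$$\Hom(A,\ms G_m)=\Tor_2(T(A),\ms O_m)\quad\text{and}\quad\Hom(\ms G_m,A)^\vee=T(A)\otimes\ms O_m$$
are nonzero. By stability we obtain maps $A\twoheadrightarrow\ms G_m\hookrightarrow A$. If $A$ is simple, it follows that $A\simeq\ms G_m$. Taking $A=E$ shows that $u=v$. Taking for $A$ any stable sheaf with vector $v$ then shows that $M=\M_X(v)$. Finally, if $\alpha$ is trivial we may take $V=\ms O_M$, which gives $\langle v,w\rangle=1$.
\end{proof}

\section{Cutting a kernel in two}\label{S:split}

Let $Y$ be a smooth connected surface. By a \emph{family} we mean an object $F\in\D(U\times X)$, where $U\subset Y$ is a nonempty open subset. It defines an exact functor
$$\Phi_F(-)=\R\pr_{X*}(F\otimes^{\mathbf L}\pr_U^*(-))$$
from complexes with finite support on $U$ to $\D(X)$. We write $F_y=\Phi_F(\ms O_y)$ for the derived fiber at $y\in U$.

\begin{defn}\label{D:good}
A family $F$ is \emph{good} if
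$$\Phi_F:\Ext^1_U(\ms O_y,\ms O_z)\to\Ext^1_X(F_y,F_z)$$
is bijective for all points $y,z\in U$.
\end{defn}

For $y\neq z$ the source is zero, and for $y=z$ it is the tangent space $T_yU$. When $F$ is a $U$-flat sheaf, the map $T_yU\to\Ext^1(F_y,F_y)$ is the Kodaira-Spencer map: it sends the self-extension $\ms O_Z$ of $\ms O_y$ given by a tangent vector to the self-extension $F_Z$ of $F_y$. A good family remains good if we shrink $U$, or if we compose it with the kernel of an autoequivalence of $\D(X)$.

\begin{lem}\label{L:split}
Let $A\xrightarrow{i}F\xrightarrow{q}B\to A[1]$ be a distinguished triangle in $\D(U\times X)$. Suppose that $F$ is good and that $\Hom(A_y,B_z)=0$ for all $y,z\in U$. Then $A$ or $B$ is good.
\end{lem}
\begin{proof}
We first show that for all $y,z\in U$ the map
\begin{equation}\label{E:sum}
(\Phi_A,\Phi_B):\Ext^1(\ms O_y,\ms O_z)\to\Ext^1(A_y,A_z)\oplus\Ext^1(B_y,B_z)
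\end{equation}
is bijective. We also write $i$ and $q$ for the maps induced on fibers and for their shifts. By naturality, for $\xi\in\Ext^1(\ms O_y,\ms O_z)$ we have
\begin{equation}\label{E:natural}
\Phi_F(\xi)\,i=i\,\Phi_A(\xi),\qquad q\,\Phi_F(\xi)=\Phi_B(\xi)\,q.
\end{equation}
Since $\Hom(A_y,B_z)=0$, the following two maps are injective:
\begin{equation}\label{E:cancel}
\begin{aligned}
\Ext^1(A_y,A_z)&\to\Ext^1(A_y,F_z),&a&\mapsto ia,\\
\Ext^1(B_y,B_z)&\to\Ext^1(F_y,B_z),&b&\mapsto bq.
\end{aligned}
\end{equation}

To see that \eqref{E:sum} is surjective, take $a:A_y\to A_z[1]$ and $b:B_y\to B_z[1]$. They commute with the connecting maps of the triangles, because
$$\Hom(B_y,A_z[2])=\Hom(A_z,B_y)^\vee=0.$$
So they extend to a morphism of triangles: there is $\phi:F_y\to F_z[1]$ with $\phi i=ia$ and $q\phi=bq$. As $F$ is good, $\phi=\Phi_F(\xi)$ for some $\xi$. Now \eqref{E:natural} and \eqref{E:cancel} give $a=\Phi_A(\xi)$ and $b=\Phi_B(\xi)$.

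To see that \eqref{E:sum} is injective, let $\xi$ lie in its kernel and put $\phi=\Phi_F(\xi)$. By \eqref{E:natural}, $\phi i=0$ and $q\phi=0$. The first equation gives $\phi=\psi q$ for some $\psi:B_y\to F_z[1]$. The second gives $q\psi q=0$, so $q\psi=0$ by \eqref{E:cancel}, and $\psi$ factors through $i$. Thus $\phi$ lies in the image of
$$\Ext^1(B_y,A_z)\to\Ext^1(F_y,F_z),\qquad\gamma\mapsto i\gamma q.$$
This map is Serre dual to
$$\Ext^1(F_z,F_y)\to\Ext^1(A_z,B_y),\qquad\phi'\mapsto q\phi'i.$$
The latter map is zero, since each $\phi'$ has the form $\Phi_F(\xi')$ and $q\,\Phi_F(\xi')\,i=qi\,\Phi_A(\xi')=0$. Hence $\phi=0$, and so $\xi=0$.

For $y\neq z$, both summands in \eqref{E:sum} therefore vanish. For $y=z$, their dimensions are even and add up to $2$, so one of them vanishes. Both dimensions are upper semicontinuous in $y$ and their sum is constant, so they are constant on $U$. Thus the same summand vanishes for every $y$, and the other family is good.
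\end{proof}

\section{Every kernel yields a fine moduli space}\label{S:partner}

We now prove Theorem \ref{T:main}(1), in any characteristic. Let $Y$ be an FM partner of $X$. By Orlov's representability theorem \cite[Theorem 2.2]{Or}, the equivalence $\D(Y)\to\D(X)$ is given by a kernel $P\in\D(Y\times X)$.

We recall why $Y$ is a K3 surface. Connectedness, the dimension and the order of the canonical bundle are derived invariants \cite[Propositions 3.10 and 4.1]{H}, so $Y$ is a connected surface with $\omega_Y\simeq\ms O_Y$. Composition with $P$ identifies both $\D(Y\times Y)$ and $\D(X\times X)$ with $\D(Y\times X)$, and takes the structure sheaf of each diagonal to $P$. Since $\chi(\ms O_\Delta,\ms O_\Delta)=c_2$ on a surface, we get $c_2(Y)=c_2(X)=24$. Noether's formula gives $\chi(\ms O_Y)=2$, whence $H^1(Y,\ms O_Y)=0$.

\begin{lem}\label{L:sheaf}
There is a good family that is a $U$-flat coherent sheaf with torsion free fibers.
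\end{lem}
\begin{proof}
The family $P$ is good. Choose $U$ over which all cohomology sheaves of $P$ are flat. Then truncation commutes with passage to fibers, so Lemma \ref{L:split} applies to the triangles $\tau_{\leq n}P\to P\to\tau_{>n}P$. By induction on the number of nonzero cohomology sheaves, one of these sheaves is good. Call it $F$.

Let $L$ be the inverse of a sufficiently high power of an ample invertible sheaf on $X$. Then $N=\R\pr_{U*}(F\otimes\pr_X^*L^\vee)$ is a locally free sheaf and the evaluation map $N\boxtimes L\to F$ is surjective. Its kernel $K$ is $U$-flat with torsion free fibers. The object $K[1]$ is the composition of $F$ with the kernel of the spherical twist
$$E\mapsto\operatorname{Cone}(\R\!\Hom(L,E)\otimes L\to E),$$
which is an autoequivalence of $\D(X)$ \cite[Proposition 8.6]{H}. So $K$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
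Among all families as in Lemma \ref{L:sheaf}, with $U$ allowed to vary, choose $F$ of least rank $r$. Its fibers satisfy $\ext^1(F_y,F_y)=2$, so $r>0$. Fix an $r$-general polarization.

After shrinking $U$, the Harder-Narasimhan filtrations of the $F_y$ come from a filtration of $F$ with $U$-flat quotients \cite[Theorem 2.3.2]{HL}. Let $A$ be its first step and let $B=F/A$. The Hilbert polynomials of the Harder-Narasimhan factors do not depend on the point, so $\Hom(A_y,B_z)=0$ for all $y,z$. If $B\neq0$, then $A$ and $B$ both have torsion free fibers of rank less than $r$, and Lemma \ref{L:split} contradicts the choice of $F$. Hence every $F_y$ is semistable.

Let $v=v(F_y)$. By Proposition \ref{P:moduli} and \ref{SS:facts}, the $F_y$ are stable and $M=\M_X(v)$ is a smooth connected projective surface with numerically trivial canonical class. Consider the classifying morphism $U\to M$. It is \'etale, since its differential is the Kodaira-Spencer map. It is injective, since $\Ext^1(F_y,F_z)=0$ for $y\neq z$ while $\Ext^1(F_y,F_y)\neq0$. It is therefore an open immersion. So $Y$ and $M$ are birational smooth projective surfaces with nef canonical class, and $Y\simeq M$.

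The family $F$ is a section over $U$ of the gerbe of stable sheaves, so $\alpha|_U$ is trivial. Since $M$ is smooth and connected, $H^2(M,\G_m)\to H^2(U,\G_m)$ is injective \cite[III.2.22]{Mi}. Thus $\alpha$ is trivial, and Proposition \ref{P:moduli} provides $w$ with $\langle v,w\rangle=1$.
\end{proof}

\begin{remark}
The vector $v$ found here need not be $v(P_y)$. In particular, we do not reprove the theorem on filtered equivalences \cite[Theorem 6.1]{LO}. Theorem \ref{T:main} does not require it.
\end{remark}

\section{Finiteness and uniqueness of partners}\label{S:finite}

In this section $k$ has characteristic $p>2$. The next definition, however, applies to a K3 surface over any algebraically closed field.

\begin{defn}
A \emph{fine triple} $(H,v,w)$ on $X$ consists of a polarization and two Mukai vectors with $\rk v>0$, $v^2=0$ and $\langle v,w\rangle=1$, such that all $H$-semistable sheaves with vector $v$ are stable and $\M_X(v)$ is a K3 surface. It is \emph{defined over} a subgroup $\Lambda\subset\Pic(X)$ if $\Lambda$ contains $H$, $c_1(v)$ and $c_1(w)$.

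A \emph{generization} of $X$ is the geometric generic fiber $X'$ of a projective relative K3 surface $\mc X$ over a complete discrete valuation ring, with closed fiber $X$. It is a generization \emph{along $\Lambda$} if the invertible sheaves in $\Lambda$ extend to $\mc X$. In that case $\Lambda$ embeds isometrically in $\Pic(X')$, and its ample classes remain ample.
\end{defn}

By section \ref{S:partner}, each FM partner of $X$ comes from a fine triple.

\subsection{Results used}\label{SS:inputs}
We need the following known facts.
\begin{enumerate}
\item[(A)] Over an algebraically closed field of characteristic $0$, the moduli space of a fine triple is an FM partner (\cite{M2, Or}; see \cite[Theorem 2.2]{HLOY}). A K3 surface over such a field has finitely many FM partners \cite{BrM}. It has none but itself if the discriminant group of its Picard lattice can be generated by $\rho-2$ elements \cite[Corollary 2.6]{HLOY}. (The references work over $\C$, and the Lefschetz principle applies.)
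\item[(B)] Two K3 surfaces are isomorphic if they have isomorphic generizations over the same ring. Indeed, they are birational by the theorem of Matsusaka and Mumford \cite[Theorem 1]{MM}, applied after a finite extension of the ring, and they are minimal.
\item[(C)] If $X$ has finite height, it has a generization along $\Pic(X)$ over the Witt vectors of $k$ \cite[Corollary 4.2]{LM}.
\item[(D)] The universal deformation ring of $X$ over $k$ is $k[\![t_1,\dots,t_{20}]\!]$, and extending an invertible sheaf imposes one equation \cite{D}. In the deformation space of a polarized K3 surface, the locus of infinite height is closed of dimension at most $9$ \cite[Proposition 14]{Og2}.
\item[(E)] If $X$ has infinite height and $\rho\geq5$, then $\rho=22$ (\cite[Theorem 1.7]{Ar}; see \cite[\S3]{LM}). In this case $\Pic(X)^\vee/\Pic(X)\simeq(\Z/p)^{2\sigma_0}$ with $\sigma_0\leq10$ \cite[1.7]{Og1}.
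\end{enumerate}

The next two lemmas are standard; compare \cite[Appendix]{LO} and \cite[Proposition 1.5 and the proof of Theorem 2.4]{Ch}. We include their proofs.

\begin{lem}\label{L:lift}
Let $\Lambda\subset\Pic(X)$ contain an ample class. If $X$ has finite height or $\rk\Lambda\leq10$, then a chain of at most two generizations along $\Lambda$ leads from $X$ to characteristic $0$.
\end{lem}
\begin{proof}
By (C), it suffices to find a generization of finite height when $\rk\Lambda\leq10$. By (D), the deformation ring $R$ of $(X,\Lambda)$ over $k$ has dimension at least $10$. Since $\Lambda$ contains an ample class, the universal deformation algebraizes over $\Spec R$. By (D) again, some one-dimensional integral closed subscheme of $\Spec R$ is not contained in the locus of infinite height. Pull the family back to its normalization.
\end{proof}

\begin{lem}\label{L:transfer}
Let $X'$ be a generization of $X$ along $\Lambda$, and let $(H,v,w)$ be a fine triple on $X$ defined over $\Lambda$. Then it is a fine triple on $X'$, and $\M_{X'}(v)$ is a generization of $\M_X(v)$ over the same ring.
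\end{lem}
\begin{proof}
Let $\mc X/R$ be the given family. The relative moduli space $\mc M$ of semistable sheaves with vector $v$ is projective over $R$ \cite[Theorem 0.2]{La}. Its stable locus is open and contains the closed fiber, so it is all of $\mc M$.

The obstruction to extending a deformation of a stable sheaf $G$ along a small extension of Artinian $R$-algebras lies in $\Ext^2(G,G)$. Its trace is the obstruction for the determinant (see \cite{M1}, or \cite{LO2} for a general statement), which vanishes because $c_1(v)$ extends to $\mc X$. The trace $\Ext^2(G,G)\to H^2(X,\ms O_X)$ is bijective, being dual to $k\to\End(G)$. So $\mc M$ is smooth over $R$. As its closed fiber is a K3 surface, it is a relative K3 surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
For a nondegenerate even lattice $L$, the group $L^\vee/L$ can be generated by $\rk L-2$ elements if and only if the form has rank at least $2$ modulo every prime. This is equivalent to the following condition:
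\begin{equation}\tag{$*$}
\text{for each prime $\ell$ there are $a,b\in L$ with $\ell\nmid d(a,b):=a^2b^2-(a\cdot b)^2$.}
\end{equation}
If a sublattice of $L$ satisfies $(*)$, then so does $L$.

If $\rho\geq12$, then $\Pic(X)$ satisfies $(*)$. For infinite height this follows from (E). For finite height, (C) shows that $\Pic(X)$ is the Picard lattice of a K3 surface in characteristic $0$, hence a primitive sublattice of a unimodular lattice of rank $22$. Its discriminant group is then isomorphic to that of its orthogonal complement, so it can be generated by $22-\rho\leq\rho-2$ elements.

Now suppose that $\Pic(X)$ satisfies $(*)$, and let $Y=\M_X(v)$ be the partner given by a fine triple $(H,v,w)$. Choose $a,b\in\Pic(X)$ with $d(a,b)\neq0$. By the Chinese remainder theorem there are $a',b'\in\Pic(X)$ with $d(a',b')$ prime to $d(a,b)$. Let $\Lambda$ be generated by the seven classes
$$H,\ c_1(v),\ c_1(w),\ a,\ b,\ a',\ b',$$
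and let $X'$ be the surface in characteristic $0$ given by Lemma \ref{L:lift}. Then $\Pic(X')\supset\Lambda$ satisfies $(*)$, so $\M_{X'}(v)\simeq X'$ by Lemma \ref{L:transfer} and (A). Applying Lemma \ref{L:transfer} and (B) to each step of the chain gives $Y\simeq X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
If $X$ has infinite height and $\rho\geq5$, then $\rho=22$ and (3) applies. Otherwise Lemma \ref{L:lift} applies with $\Lambda=\Pic(X)$, and gives a single surface $X'$ in characteristic $0$ to which all fine triples on $X$ transfer. By (A), the surfaces $\M_{X'}(v)$ fall into finitely many isomorphism classes. By Lemma \ref{L:transfer} and (B), so do the surfaces $\M_X(v)$, and these include all FM partners of $X$.
\end{proof}

\appendix

\section{FM partners of Picard number 11}

In this appendix we prove Proposition \ref{P:eleven}. The lattices come from a classical spinor norm computation.

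\begin{lem}\label{L:lattices}
There are nonisometric even lattices $S$ and $S'$ of signature $(1,10)$ in the same genus, whose discriminant has no prime factors other than $2$ and $17$.
\end{lem}
\begin{proof}
Let $S=\Z^{11}$, with $x\cdot x=2Q(x)$ and
$$Q(x)=x_0^2-\sum_{i=1}^{10}17^{2i}x_i^2.$$
Write $S_\ell=S\otimes\Z_\ell$. Let $\theta$ be the spinor norm, which sends the reflection in $x$ to $Q(x)$ modulo squares. For odd $\ell$, the group $O(S_\ell)$ is generated by the reflections it contains \cite[92:4]{OM}. The reflection in a primitive vector $x\in S_\ell$ preserves $S_\ell$ only if $Q(x)$ divides each $17^{2i}x_i$.

For $\ell\neq2,17$ this makes $Q(x)$ a unit. For $\ell=17$, let $m$ be the least valuation of the numbers $17^{2i}x_i$, so that $Q(x)$ has valuation at most $m$. Each term $17^{2i}x_i^2$ has valuation at least $m$, with equality only if $2i=m$. Hence exactly one term has valuation $m$. Since $-1$ is a square in $\Q_{17}$, so is $Q(x)$. Thus $\theta$ is trivial on $O(S_{17})$.

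As $Q$ is isotropic, there is $g\in\SO(S\otimes\Q_{17})$ with $\theta(g)=3$, which is a nonsquare unit. Let $S'\subset S\otimes\Q$ be the lattice with $S'_{17}=gS_{17}$ and $S'_\ell=S_\ell$ for $\ell\neq17$. It lies in the genus of $S$.

Suppose $h:S\to S'$ is an isometry. Replacing $h$ by $-h$ if necessary, we may assume $\det h=1$. The class $\theta(h)\in\Q^\times/(\Q^\times)^2$ has even valuation at all $\ell\neq2,17$, so it lies in the group generated by $-1$, $2$ and $17$. Since $-1$ and $2$ are squares in $\Q_{17}$, its $17$-adic square class is $1$ or $17$. But $g^{-1}h\in O(S_{17})$, so this class is $3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:eleven}]
Every even lattice of signature $(1,10)$ embeds primitively in the K3 lattice \cite[Theorem 1.12.4]{N}. By surjectivity of the period map, $S$ is therefore the Picard lattice of a complex projective K3 surface. The deformations of this surface that preserve $S$ are unobstructed, algebraizable and of dimension $9$. We obtain a projective relative K3 surface $\mc X\to B$ over a smooth connected complex variety of dimension $9$, with injective Kodaira-Spencer maps, such that $S\subset\Pic(\mc X)$ is the full Picard lattice of the geometric generic fiber.

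In characteristic $0$, every lattice in the genus of the Picard lattice of a K3 surface is the Picard lattice of one of its FM partners \cite[Theorem 2.3]{HLOY}. After replacing $B$ by a connected \'etale $B$-scheme, we thus have a second projective relative K3 surface $\mc Y\to B$ with $S'\subset\Pic(\mc Y)$, together with mutually inverse kernels on $\mc X\times_B\mc Y$.

These data are defined over a finitely generated subring of $\C$, so they can be reduced modulo every sufficiently large prime $p>17$. We can do this so that the base stays smooth of dimension $9$, the kernels stay inverse to each other, and the Kodaira-Spencer maps stay injective. We can also keep the maps $S/\ell S\to H^2(\mc X_{\bar b},\mu_\ell)$ injective on geometric fibers for $\ell=2,17$. Let $X$ and $Y$ be the fibers at a geometric generic point $\Spec k$ of the reduction. They are FM partners, with $S\subset\Pic(X)$ and $S'\subset\Pic(Y)$.

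We claim that $\Pic(X)=S$. The Picard scheme of a K3 surface over a field is \'etale, so each invertible sheaf on $X$ extends over a scheme \'etale over the base. Its class in $H^1(X,\Omega^1_X)$ is therefore annihilated by the image of the Kodaira-Spencer map. That image is a $9$-dimensional subspace of the $20$-dimensional dual space $H^1(X,T_X)$. Hence
$$c_1:\Pic(X)\otimes k\to H^1(X,\Omega^1_X)$$
has rank at most $11$. The intersection form modulo $p$ factors through $c_1$ and is nondegenerate on $S$, so it has rank exactly $11$. If $X$ had infinite height, this rank would be the even number $22-2\sigma_0$ by \ref{SS:inputs}(E). So $X$ has finite height, and in that case $c_1$ is injective \cite[Proposition 10.3]{GK}. Thus $\rho=11$. The index of $S$ in $\Pic(X)$ divides the discriminant of $S$, and by construction it is prime to $2$ and $17$. This proves the claim.

The equivalence identifies the numerical Grothendieck groups of $X$ and $Y$ with their Euler forms, that is, their lattices of Mukai vectors. So $\Pic(Y)$ has the same rank and discriminant as $S$, and hence as $S'$. Therefore $\Pic(Y)=S'\not\simeq S$, and $Y\not\simeq X$.
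\end{proof}

\end{document}
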